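# Asymptotic stability of the Zakharov–Kuznetsov equation in rectangles and cylinders of critical size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study small solutions of the Zakharov–Kuznetsov equation in a rectangle or a finite three-dimensional cylinder, with a Dirichlet condition on the boundary and an additional Neumann condition on the right face. For sizes lying on a countable family of curves, the linearized equation has solutions that do not decay. We prove that, for every size, the origin is locally asymptotically stable for the nonlinear equation if and only if it is an isolated steady state, and that the decay is then polynomial. For every smooth cross-section, this condition is verified at all sizes outside a discrete set. In critical rectangles, both $t^{-1/2}$ and $t^{-1/4}$ occur as optimal rates, and one rectangle is shown to carry solutions that decay no faster than $t^{-1/8}$.

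## 1. Introduction

The Zakharov–Kuznetsov (ZK) equation
$$u_t+u_x+\Delta u_x+uu_x=0$$
was introduced in [20] to describe ion-acoustic waves in a magnetized plasma. It is a multidimensional version of the Korteweg–de Vries (KdV) equation. The variable $x$ runs along the magnetic field, $y$ is the transverse variable, and $\Delta=\partial_x^2+\Delta_y$.

Let $\omega$ be a bounded interval, or a bounded connected open subset of $\mathbb R^2$ with $C^\infty$ boundary. In $\Omega=(0,L)\times\omega$ we consider
$$
\begin{cases}
u_t+u_x+\Delta u_x+uu_x=0 & \text{in }(0,\infty)\times\Omega,\\
u=0\ \text{ on }\partial\Omega,\quad u_x(t,L,y)=0,\\
u(0,\cdot)=u_0 .
\end{cases}\tag{1.1}
$$
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(\Omega)$. Smooth solutions satisfy
$$\frac{d}{dt}\|u(t)\|^2=-\int_\omega u_x(t,0,y)^2\,dy.\tag{1.2}$$
Thus the origin is stable. The question is whether this boundary dissipation drives small solutions to zero.

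Doronin and Larkin [6] studied (1.1) in rectangles and found that the linearized equation fails to decay for certain sizes. Let $(\psi_m)_{m\ge1}$ be a real orthonormal basis of Dirichlet eigenfunctions of $-\Delta_y$ in $\omega$, with eigenvalues $\mu_1<\mu_2\le\cdots$. The domain $\Omega$ is called *critical* if
$$\frac{4\pi^2}{3L^2}(k^2+kl+l^2)+\mu_m=1\quad\text{for some integers }k,l,m\ge1.\tag{1.3}$$
The linearized equation then has solutions $e^{iPt}\Psi(x,y)$ with $P\in\mathbb R$. We call $\Psi$ an *undamped mode*. It is *steady* if $P=0$, which corresponds to $k=l$, and *oscillating* otherwise.

For the nonlinear equation, exponential decay of small solutions was proved in [6] under a size restriction that excludes all critical rectangles. Faminskii [9] established well-posedness in $L^2$, together with decay under a restriction of the same kind. Three-dimensional boxes were studied by Saut, Temam and Wang [18] and by Larkin [10]. Other works obtain decay by changing the boundary conditions of the linear problem [7] or by adding a damping term [1]. To our knowledge, the decay of small solutions of (1.1) has not been established in any critical domain.

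More is known for the KdV equation, whose critical lengths were found by Rosier [17]. Perla Menzala, Vasconcellos and Zuazua [16] proved local exponential stability at noncritical lengths. Using center manifolds, Chu, Coron and Shang [3] obtained the rate $t^{-1/2}$ when the undamped space is one-dimensional, and Tang, Chu, Shang and Coron [19] obtained it for $L=2\pi\sqrt{7/3}$. Nguyen [14] extended this rate to critical lengths without a steady mode, provided that certain exponential sums do not vanish. He checked this condition numerically over a large range. Lengths close to the critical ones were recently studied by Niu and Xiang [15].

In this paper we treat (1.1) in critical domains. Weak solutions are defined in Definition 2.5, and our results apply to all of them. The origin is *locally asymptotically stable* if it is stable and all weak solutions with sufficiently small data tend to $0$ in $L^2(\Omega)$. For $q\ge2$, we consider two quantitative properties.

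- $(\mathcal D_q)$ Decay: there exist $\delta,C>0$ such that every weak solution with $\|u_0\|<\delta$ satisfies
$$\|u(t)\|\le \frac{C\|u_0\|}{\big(1+t\|u_0\|^{2q-2}\big)^{1/(2q-2)}},\qquad t\ge0.\tag{1.4}$$
- $(\mathcal S_q)$ Slow solutions: there exist $c>0$ and arbitrarily small nonzero data whose weak solutions all satisfy the reverse of (1.4), with $c$ in place of $C$.

The values $q=2,3,5$ correspond to the rates $t^{-1/2}$, $t^{-1/4}$, $t^{-1/8}$.

**Theorem 1.1.** *For every $L$ and $\omega$, the following are equivalent.*

1. *The origin is locally asymptotically stable for (1.1).*
2. *The origin is isolated in $L^2(\Omega)$ among the steady states of (1.1).*
3. *$(\mathcal D_q)$ holds for some $q\ge2$.*

*If there is no steady undamped mode, then $(\mathcal D_2)$ holds. If $\Omega$ is critical, then $(\mathcal S_2)$ holds.*

No assumption is made on the number of oscillating modes or on resonances between their frequencies. To verify the second property, we fix the shape of the cross-section and let its size vary.

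**Theorem 1.2.** *For every $\omega$, there is a set $\mathcal E\subset(0,\infty)^2$, with finitely many points in each compact subset, such that $(\mathcal D_3)$ holds in $(0,L)\times B\omega$ whenever $(L,B)\notin\mathcal E$.*

The rectangle $(0,L)\times(0,\pi B)$ has a steady mode exactly when $(L,B)$ lies on one of the curves
$$\Gamma_{k,n}:\quad \frac{4\pi^2k^2}{L^2}+\frac{n^2}{B^2}=1,\qquad k,n\ge1 .$$

**Theorem 1.3.** *Consider the critical rectangles $(0,L)\times(0,\pi B)$.*

1. *If $(L,B)$ lies on no curve $\Gamma_{k,n}$, or on exactly one and $n$ is odd, then $(\mathcal D_2)$ and $(\mathcal S_2)$ hold. This covers every critical rectangle of width at most $2\pi$.*
2. *If $(L,B)\notin\mathcal E$ lies on exactly one curve $\Gamma_{k,n}$ and $n$ is even, then $(\mathcal D_3)$ holds. If moreover there is no oscillating mode, then $(\mathcal S_3)$ holds. Both hold at all points of $\Gamma_{1,2}$ outside a discrete subset.*
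3. *There is a point of $\Gamma_{1,2}$ at which $(\mathcal S_5)$ holds.*

**Remark 1.4.** The third statement shows that $\mathcal E$ cannot be omitted from Theorem 1.2. At the points of $\mathcal E$, Theorem 1.1 reduces asymptotic stability to a stationary problem, which we do not decide.

Our proof rests on a lower bound for the energy lost in unit time, in terms of the distance to a finite-dimensional manifold of approximate steady states. Near the undamped modes, the dissipation is to leading order the square of the boundary flux produced by their quadratic interaction. This mechanism was used for KdV in [19] and [14], and is related to the power series method of Coron and Crépeau [4].

The main new point is that this flux cannot vanish when an oscillating mode is present (Proposition 2.4). A product of two modes excites infinitely many transverse frequencies. If none of them carried flux, infinitely many compatibility conditions would hold at the edge $\{0\}\times\partial\omega$, and we show that these conditions are inconsistent.

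Section 2 collects properties of the linearized and nonlinear equations. In Section 3 we construct the manifold, study the dynamics near it, and prove the three theorems. Section 4 lists remaining questions. The Appendix contains the proof of Proposition 2.4.

## 2. Preliminaries

Constants $c,C>0$ may depend on $\Omega$ and may change from line to line. Set
$$\mathcal V=\{\Phi\in H^1_0(\Omega):\Phi_x\in H^1(\Omega)\},\qquad \mathcal B(f,\Phi)=\int_\Omega (f\Phi_x-\nabla f\cdot\nabla\Phi_x).$$
If $f\in H_0^1(\Omega)$ and $\Phi_x\in H^2(\Omega)$, then $\mathcal B(f,\Phi)=\langle f,\Phi_x+\Delta\Phi_x\rangle$.

### 2.1. Some properties of the linearized equation

The component along $\psi_m$ of a solution of the linearized equation solves a linear KdV equation with drift $a_m=1-\mu_m$. The first two lemmas follow Rosier [17]; see also [6].

**Lemma 2.1.** *Let $a\in\mathbb R$ and $P\in\mathbb C$. The problem*
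$$iP\varphi+a\varphi'+\varphi'''=0,\qquad \varphi=\varphi'=0\ \text{ at }x=0,L,\tag{2.1}$$
*has a nonzero solution if and only if $a=\frac{4\pi^2}{3L^2}(k^2+kl+l^2)$ and $P=\eta_1\eta_2\eta_3$ for some integers $k,l\ge1$, where*
$$(\eta_1,\eta_2,\eta_3)=\frac{2\pi}{3L}\,(-2k-l,\ k-l,\ k+2l).$$
*In that case $\varphi''(0)\ne0$, and $\varphi$ is a multiple of $\sum_{j\in\mathbb Z/3}(\eta_{j+1}-\eta_{j+2})e^{i\eta_jx}$. Moreover $e^{i\eta_jL}=\zeta$ for all $j$, where $\zeta$ is a cube root of unity depending only on $P$ and $L$.*

*Proof.* For $\varphi\neq0$, uniqueness for the ordinary differential equation gives $\varphi''(0)\varphi''(L)\ne0$ and shows that the solution space is one-dimensional. Extend $\varphi$ by zero. Its Fourier transform is entire and satisfies
$$i(P+a\eta-\eta^3)\widehat\varphi(\eta)=\varphi''(0)-\varphi''(L)e^{-iL\eta}.$$
Hence the roots of the cubic are simple and differ by multiples of $2\pi/L$. Their sum is zero, which gives the stated values. The converse is checked directly.

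The integers $3L\eta_j/(2\pi)$ are congruent to each other modulo $3$. They are therefore congruent to their product $(3L/2\pi)^3P$, which proves the last assertion. ∎

An *undamped mode of frequency $P$* is a sum $\Psi=\sum_m\varphi_m(x)\psi_m(y)$ in which $\varphi_m$ solves (2.1) with $a=a_m$. Only finitely many pairs $(m,P)$ occur. Integration by parts shows that modes of different frequencies are orthogonal.

An *undamped solution* is a real function $Z(t)=\sum_Pe^{iPt}\Psi_P$, where $\Psi_P$ is a mode of frequency $P$. The initial values of these solutions form a finite-dimensional space $M$. The subspace of real steady modes is
$$\mathcal K=\operatorname{span}\big\{(1-\cos\kappa x)\psi_m(y):\ \kappa\in\tfrac{2\pi}{L}\mathbb N^*,\ \kappa^2=a_m\big\}.$$
We also put $\mathcal K'=\partial_x\mathcal K$.

**Lemma 2.2.** *Let $Z\in L^2(0,1;H^1_0)$ be real and weakly continuous from $[0,1]$ to $L^2$. If $\frac d{dt}\langle Z,\Phi\rangle=\mathcal B(Z,\Phi)$ for all $\Phi\in\mathcal V$, then $Z$ is an undamped solution.*

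*Proof.* Fix $m$. Let $S(t)$ be the contraction semigroup on $L^2(0,L)$ generated by $A=-a_m\partial_x-\partial_x^3$ with the conditions $\varphi(0)=\varphi(L)=\varphi'(L)=0$. The component $Z^m$ satisfies
$$\frac d{dt}\int_0^L Z^m\varphi\,dx=\int_0^L Z^m(a_m\varphi'+\varphi''')\,dx,\qquad\varphi\in H^3\cap H_0^1(0,L).$$
By duality, the choice $\varphi\in D(A^*)$ gives $Z^m(t)=S(t)Z^m(0)$, and the choice $\varphi\in D(A)$ gives $Z^m(1-t)=S(t)^*Z^m(1)$. Thus the norm of $Z^m$ is constant.

The multiplier $x$ bounds $S(\cdot)\varphi$ in $L^2(0,T;H^1)$. By the Aubin–Lions lemma and contractivity, $S(T)$ is compact for $T>0$. The spaces $N_T=\ker(I-S(T)^*S(T))$ are therefore finite-dimensional, and they decrease with $T$. Choose $0<T_1<T_2<1$ with $N_{T_1}=N_{T_2}$.

Since $S(s)N_{T_2}\subset N_{T_1}$ for $s\le T_2-T_1$, this space is invariant, and $S$ is isometric on it. Its complexification is spanned by eigenfunctions of $A$ with imaginary eigenvalues. These satisfy (2.1), because $2\operatorname{Re}(A\varphi,\varphi)=-|\varphi'(0)|^2$. Finally $Z^m(0)\in N_1\subset N_{T_2}$. ∎

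We next construct solutions of the linear equation with compact support in time. The construction is that of the flatness approach [13, 2]. Trajectories joining zero to zero also play a central role in [5].

Let $e_1,e_2$ solve $\lambda e+a_me'+e'''=0$, with $(e,e',e'')(0)$ equal to $(0,1,0)$ and $(0,0,1)$ respectively. The function
$$e_2(\lambda,L)e_1(\lambda,x)-e_1(\lambda,L)e_2(\lambda,x)$$
is entire in $\lambda$ and vanishes at $x=0,L$. It is not identically zero. Indeed, if $\lambda$ is real and $e_2(\lambda,L)=0$, then $2\lambda\int_0^Le_2^2\,dx=e_2'(\lambda,L)^2$, which is impossible for $\lambda<0$. Divide this function by the highest possible power of $\lambda$, and call the result
$$h_m(\lambda,x)=\sum_{j\ge0}h_{m,j}(x)\lambda^j .$$

**Lemma 2.3.** *Let $g\in C_c^\infty(0,1)$ satisfy $\|g^{(j)}\|_\infty\le C^{j+1}(j!)^2$ for all $j$. Then*
$$\Phi(t,x,y)=\sum_{j\ge0}g^{(j)}(t)h_{m,j}(x)\psi_m(y)\tag{2.2}$$
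*belongs to $C^1([0,1];C^3(\overline\Omega))$, vanishes on $\partial\Omega$, and solves $\Phi_t+\Phi_x+\Delta\Phi_x=0$. For all $\lambda\in\mathbb C$,*
$$\int_0^1e^{\lambda t}\Phi\,dt=\Big(\int_0^1e^{\lambda t}g\,dt\Big)h_m(-\lambda,x)\psi_m(y).\tag{2.3}$$
*If $a_m=\kappa^2$ with $\kappa\in\frac{2\pi}L\mathbb N^*$, then $h_m(0,x)$ is a nonzero multiple of $\sin\kappa x$.*

*Proof.* Each Taylor coefficient of $e_1$ or $e_2$ in $\lambda$ is obtained from the preceding one by a Volterra convolution with a kernel of size $O(x^2)$. It follows that $\|h_{m,j}\|_{C^3}\le C_m^{j+1}(j!)^{-3}$. This gives the convergence of (2.2), the equation, and (2.3).

In the last case, $h_m(0,\cdot)$ is a nonzero combination of $\sin\kappa x$ and $1-\cos\kappa x$. Integration by parts gives $\lambda\int_0^Lh_m(\lambda,x)(1-\cos\kappa x)\,dx=0$ for all $\lambda$. Hence $h_m(0,\cdot)$ is orthogonal to $1-\cos\kappa x$. ∎

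The following proposition, proved in the Appendix, says that these test functions detect products of undamped modes.

**Proposition 2.4.** *Let $\Psi_1,\Psi_2$ be nonzero undamped modes with frequencies $P_1,P_2\ge0$, and assume that $P=P_1+P_2>0$. Then there exists $m$ such that*
$$\int_\Omega\Psi_1\Psi_2\,\partial_xh_m(-iP,x)\,\psi_m(y)\,dx\,dy\ne0 .$$

### 2.2. Some properties of the nonlinear equation

**Definition 2.5.** A *weak solution* of (1.1) is a function $u\in L^2_{\rm loc}([0,\infty);H^1_0)$, weakly continuous with values in $L^2$, with $u(0)=u_0$ and the following two properties.

First, there is $\nu\in L^2((0,\infty)\times\omega)$, which stands for $u_x(t,0,y)$, such that for all $T>0$ and $\Phi\in C^1([0,T];\mathcal V)$,
$$\big[\langle u,\Phi\rangle\big]_0^T=\int_0^T\Big(\langle u,\Phi_t\rangle+\mathcal B(u,\Phi)+\tfrac12\langle u^2,\Phi_x\rangle-\int_\omega\nu\,\Phi_x|_{x=0}\Big)dt.\tag{2.4}$$

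Second, there is a set of *good times*, of full measure and containing $0$, such that for all good $s$ and all $t\ge s$,
$$\|u(t)\|^2+\int_s^t\!\!\int_\omega\nu^2\le\|u(s)\|^2,\tag{2.5}$$
$$\Big[\int_\Omega xu^2\Big]_s^t+\int_s^t\!\!\int_\Omega(3u_x^2+|\nabla_yu|^2)\le\int_s^t\!\!\int_\Omega\big(u^2+\tfrac23u^3\big).\tag{2.6}$$

A *steady state* is a weak solution independent of $t$.

Smooth solutions satisfy (2.5) and (2.6) with equality. If $s$ is good, then $u(s+\cdot)$ is again a weak solution. Since $H^1(\Omega)\subset L^6(\Omega)$, we have for $f\in H_0^1$
$$\int_\Omega|f|^3\le\tfrac12\|\nabla f\|^2+C\|f\|^6,\qquad |\langle f^2,\Phi_x\rangle|\le C\|f\|^{3/2}\|\nabla f\|^{1/2}\|\Phi\|_{\mathcal V}.\tag{2.7}$$

**Proposition 2.6.** *A weak solution exists for every $u_0\in L^2(\Omega)$.*

*Proof.* Project (1.1) onto $\psi_1,\dots,\psi_N$. This gives a KdV system with diagonal linear part. The linear and bilinear estimates of [17] do not depend on the particular value of the drift. They give a local solution $u_N\in C_tL^2\cap L^2_tH_0^1$, satisfying (2.5) and (2.6) with equality. It is therefore global.

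By (2.7), on bounded time intervals $u_N$ is bounded in $L^\infty L^2\cap L^2H_0^1\subset L^{10/3}_{t,x,y}$, and $\partial_tu_N$ is bounded in $L^2\mathcal V'$. A subsequence converges strongly in $L^3_{t,x,y}$, weakly in $L^2(\Omega)$ at every time, and strongly in $L^2(\Omega)$ at time $0$ and at almost every time. The fluxes converge weakly in $L^2$. We pass to the limit in (2.4), and use lower semicontinuity in (2.5) and (2.6). ∎

We shall compare $u$ with more regular functions. Set
$$\mathcal W=\{R\in H_0^1:R_x\in H^2\cap H_0^1\}.$$
A *reference* is a function $R\in C^1([0,2];\mathcal W)$. Its *residual* is $r=R_t+R_x+\Delta R_x+RR_x$. Note that $R$ and $R_x$ are bounded, and that $\nabla R=0$ at $x=0,L$. Given a weak solution $u$, a reference $R$ and a good time $\tau\in[1,2]$, we write
$$z=u-R,\quad \rho=\|z(0)\|,\quad \bar r=\sup_{[0,2]}\|r(t)\|,\quad D^2=\|u(0)\|^2-\|u(\tau)\|^2 .\tag{2.8}$$
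By (2.5), $\|\nu\|_{L^2((0,1)\times\omega)}\le D$. Subtracting the equation for $R$ from (2.4) gives
$$\frac d{dt}\langle z,\Phi\rangle=\langle z,\Phi_t\rangle+\mathcal B(z,\Phi)+\langle Rz+\tfrac12z^2,\Phi_x\rangle-\langle r,\Phi\rangle-\int_\omega\nu\,\Phi_x|_{x=0}.\tag{2.9}$$

**Lemma 2.7.** *For $t\in[0,2]$,*
$$\|z(t)\|^2-\rho^2=\|u(t)\|^2-\|u(0)\|^2-\int_0^t\!\!\int_\Omega(R_xz^2+2rz).\tag{2.10}$$
*If $\|R_x\|_\infty\le1$ and $\rho+\bar r\le1$, then*
$$\sup_{[0,2]}\|z(t)\|+\|z\|_{L^2(0,2;H_0^1)}\le C(\rho+\bar r).\tag{2.11}$$

*Proof.* Taking $\Phi=R$ in (2.9) gives
$$\frac d{dt}\langle z,R\rangle=\int_\Omega\big(rz+\tfrac12R_xz^2-rR\big).$$
Also $\frac d{dt}\|R\|^2=2\langle r,R\rangle$. Since $z^2=u^2-2zR-R^2$, we obtain (2.10).

The same computation with $\Phi=xR$, combined with (2.6), gives
$$\Big[\int_\Omega xz^2\Big]_0^t+\int_0^t\!\!\int_\Omega(3z_x^2+|\nabla_yz|^2)\le\int_0^t\!\!\int_\Omega\big((1+R-xR_x)z^2+\tfrac23z^3-2xrz\big).$$
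The first bound in (2.11) follows from (2.10), (2.5) and Gronwall's lemma. The second follows from the last inequality and (2.7). ∎

**Lemma 2.8.** *Consider sequences $u_j,R_j,\tau_j$ as in (2.8), with*
$$\|\partial_xR_j\|_\infty\to0,\qquad 0<\rho_j\to0,\qquad D_j+\bar r_j=o(\rho_j).$$
*Then there is an undamped solution $Z$ with $\|Z(t)\|=1$ such that, along a subsequence, $z_j/\rho_j\to Z$ in $L^2((0,1)\times\Omega)$ and $z_j(0)/\rho_j\rightharpoonup Z(0)$ in $L^2(\Omega)$.*

*Proof.* By (2.11), $z_j/\rho_j$ is bounded in $L^\infty L^2\cap L^2H_0^1$. By (2.9) and (2.7), its time derivative is bounded in $L^2(0,1;\mathcal V')$. A subsequence therefore converges to some $Z$, strongly in $L^2((0,1)\times\Omega)$ and weakly in $L^2(\Omega)$ at each time.

After division by $\rho_j$, the last three terms of (2.9) tend to zero. Lemma 2.2 shows that $Z$ is undamped. If $t\le1$ is good for every $u_j$, then $0\le\|u_j(0)\|^2-\|u_j(t)\|^2\le D_j^2$. Thus (2.10) gives $\|z_j(t)\|/\rho_j\to1$ for almost every $t$, and $\|Z(t)\|=1$. ∎

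## 3. A manifold of approximate steady states and the dynamics near it

We first explain why an estimate over one time interval suffices. Throughout this section, $\varepsilon=\|u(0)\|$. Suppose that
$$D\ge c\,\varepsilon^q\tag{3.1}$$
for every weak solution with $\varepsilon$ small and every good $\tau\in[1,2]$. Choose good times $t_0=0<t_1<\cdots$ with $t_{j+1}-t_j\in[1,2]$, and put $\varepsilon_j=\|u(t_j)\|$. Then $\varepsilon_{j+1}^2\le\varepsilon_j^2-c^2\varepsilon_j^{2q}$. As long as these numbers are nonzero, it follows that
$$\varepsilon_{j+1}^{2-2q}\ge\varepsilon_j^{2-2q}+c^2.$$
Since $\|u(t)\|\le\varepsilon_j$ for $t\ge t_j$, we obtain $(\mathcal D_q)$.

### 3.1. Existence of the manifold

We use a Lyapunov–Schmidt reduction. Let $X$ and $Y$ be the subspaces of $H^2\cap H_0^1(\Omega)$ and $L^2(\Omega)$ consisting of functions that are odd under $x\mapsto L-x$. The operator $\Delta+1:X\to Y$ has kernel $\mathcal K'$, and its range is the orthogonal complement of $\mathcal K'$. Let $\Pi'$ be the orthogonal projection onto $\mathcal K'$.

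For $v\in X$, the function $Iv(x,y)=\int_0^xv(s,y)\,ds$ is even under the reflection and belongs to $\mathcal W$. Hence $v\mapsto v\,Iv$ is a bounded quadratic map from $X$ to $Y$. For small $U\in\mathcal K$, the analytic implicit function theorem gives $v(U)=U_x+O(\|U\|^2)$ in $X$ such that
$$\Pi'v=U_x,\qquad(\Delta+1)v+(1-\Pi')(v\,Iv)=0 .$$
Define
$$R(U)=Iv(U),\qquad G(U)=\Pi'\big(R(U)\,\partial_xR(U)\big).$$
These maps are real analytic, with $R(U)=U+O(\|U\|^2)$ in $\mathcal W$ and $G(U)=O(\|U\|^2)$.

The function $R(U)$ is a time-independent reference with residual $G(U)$. In particular, it is a steady state, with $\nu=0$, whenever $G(U)=0$. By the inverse function theorem, every small $u_0\in L^2(\Omega)$ determines a unique small $U\in\mathcal K$ such that
$$u_0-R(U)\perp\mathcal K,\tag{3.2}$$
and $\|U\|\le C\|u_0\|$. If $\mathcal K=\{0\}$, then $U$, $R$ and $G$ are zero.

### 3.2. Dynamics near the manifold

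**Proposition 3.1.** *There exist $\delta,c>0$ with the following property. Let $u$ be a weak solution with $\varepsilon<\delta$, let $\tau\in[1,2]$ be good, and let $U$ be given by (3.2). Then*
$$D\ge c\,\big(\varepsilon\,\|u_0-R(U)\|+\|G(U)\|\big).\tag{3.3}$$

*Proof.* We use the reference $R(U)$, so that $\rho=\|u_0-R(U)\|$, $\bar r=\|G(U)\|$ and $\rho+\bar r\le C\varepsilon$. For every $\Phi$ of the form (2.2), integration of (2.9) gives
$$\int_0^1\langle Rz+\tfrac12z^2,\Phi_x\rangle\,dt=\Big\langle G(U),\int_0^1\Phi\,dt\Big\rangle+\int_0^1\!\!\int_\omega\nu\,\Phi_x|_{x=0}.\tag{3.4}$$

*Step 1: the residual.* By Lemma 2.3, we can choose finitely many such $\Phi$ whose time integrals form a basis of $\mathcal K'$. Then (3.4) and (2.11) give $\bar r\le CD+C\varepsilon(\rho+\bar r)$. For small $\varepsilon$, this yields
$$\|G(U)\|\le C(D+\varepsilon\rho).\tag{3.5}$$

*Step 2: the distance.* It remains to prove $\varepsilon\rho\le CD$. If this fails, there is a sequence with $\varepsilon_j\to0$, $\rho_j>0$ and $D_j=o(\varepsilon_j\rho_j)$. By (3.5), $\bar r_j=O(\varepsilon_j\rho_j)$. Lemma 2.8 gives a nonzero undamped limit $Z$ of $z_j/\rho_j$. By (3.2), $Z(0)\perp\mathcal K$, so
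$$Z(t)=\sum_{P\ne0}e^{iPt}\Psi_P,\qquad\Psi_{-P}=\overline{\Psi_P}.$$
Let $P_*>0$ be the largest frequency with $\Psi_{P_*}\ne0$.

After a further extraction,
$$\frac{R(U_j)}{\varepsilon_j}\to U_\infty\in\mathcal K,\qquad\frac{\rho_j}{\varepsilon_j}\to\sigma\ge0,\qquad\frac{G(U_j)}{\varepsilon_j\rho_j}\to G_\infty\in\mathcal K'.$$
If $\sigma=0$, then $\|U_\infty\|=1$. Dividing (3.4) by $\varepsilon_j\rho_j$ and passing to the limit, we obtain
$$\int_0^1\langle U_\infty Z+\tfrac\sigma2Z^2,\Phi_x\rangle\,dt=\Big\langle G_\infty,\int_0^1\Phi\,dt\Big\rangle .$$

Write $U_\infty Z+\frac\sigma2Z^2=\sum_Pe^{iPt}F_P$, which is a finite sum. The functions $g$ allowed in Lemma 2.3 are dense in $L^2(0,1)$, and distinct exponentials are linearly independent. Thus (2.3) gives
$$\int_\Omega F_P\,\partial_xh_m(-iP,x)\,\psi_m\,dx\,dy=0\qquad\text{for all }m\text{ and all }P\ne0 .$$
If $\sigma>0$, then $F_{2P_*}=\frac\sigma2\Psi_{P_*}^2$. If $\sigma=0$, then $F_{P_*}=U_\infty\Psi_{P_*}$ with $U_\infty\ne0$. Either case contradicts Proposition 2.4. ∎

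**Corollary 3.2.** *If $q\geq 2$ and $\|G(U)\|\ge c\|U\|^q$ for small $U\in\mathcal K$, then $(\mathcal D_q)$ holds.*

*Proof.* If $\rho\ge\varepsilon/2$, then (3.3) gives $D\ge c\varepsilon^2$. Otherwise $\|U\|\ge\varepsilon/4$ for small $\varepsilon$, and (3.3) gives $D\ge c\varepsilon^q$. In both cases (3.1) holds. ∎

We now turn to lower bounds.

**Proposition 3.3.** *(a) If $M\neq\{0\}$, then $(\mathcal S_2)$ holds. (b) If $M=\mathcal K\ne\{0\}$ and $G(U)=O(\|U\|^q)$ with $q\ge2$, then $(\mathcal S_q)$ holds.*

*Proof.* In case (a), let $\mathcal M=M$ and $q=2$, and take the undamped solutions as references. In case (b), let $\mathcal M=\{R(U)\}$, and take its points as constant references. In both cases $\mathcal M$ is, near $0$, a smooth graph over $M$, tangent to $M$ at $0$. A reference of size $O(\varepsilon)$ stays in $\mathcal M$ and has $\bar r\le C\varepsilon^q$.

For small $f\in L^2$, let $\pi(f)\in\mathcal M$ be defined by $f-\pi(f)\perp M$. Given a small weak solution, use the reference starting at $\pi(u(0))$. Then
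$$\rho\le C(D+\varepsilon^q).$$
Indeed, otherwise Lemma 2.8 would produce a unit vector $Z(0)\in M$ orthogonal to $M$. On the other hand, (2.10) and (2.11) give
$$\|z(\tau)\|^2=\rho^2-D^2+O\big(\varepsilon\rho^2+\varepsilon^q\rho+\varepsilon^{2q}\big).$$
These relations imply $D\le C(\rho+\varepsilon^q)$ and $\|z(\tau)\|^2\le(1-c)\rho^2+C\varepsilon^{2q}$. The tangency of $\mathcal M$ gives $\|u(\tau)-\pi(u(\tau))\|\le(1+C\varepsilon)\|z(\tau)\|$.

Take $t_j,\varepsilon_j$ as at the beginning of this section, and put $\rho_j=\|u(t_j)-\pi(u(t_j))\|$. We have shown that, for some $\vartheta\in(0,1)$ and $C_0>0$,
$$\rho_{j+1}\le\vartheta\rho_j+C_0\varepsilon_j^q,\qquad\varepsilon_{j+1}^2\ge\varepsilon_j^2-C_0(\rho_j+\varepsilon_j^q)^2 .$$
Let $K=2C_0/(1-\vartheta)$, and let $u_0\in\mathcal M\setminus\{0\}$ be sufficiently small. If $\rho_j\le K\varepsilon_j^q$, then $\varepsilon_{j+1}^q\ge\frac{1+\vartheta}2\varepsilon_j^q$, and hence $\rho_{j+1}\le K\varepsilon_{j+1}^q$. Since $\rho_0=0$, this bound holds for all $j$. Consequently
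$$\varepsilon_{j+1}^{2-2q}\le\varepsilon_j^{2-2q}+C.$$
Finally, (2.11) gives $\|u(t)\|\ge\varepsilon_j/2$ on $[t_j,t_{j+1}]$. This proves $(\mathcal S_q)$. ∎

*Proof of Theorem 1.1.* The implications 3 ⇒ 1 ⇒ 2 are immediate. If 2 holds, then $0$ is an isolated zero of the analytic map $G$. Łojasiewicz's inequality [12] gives $\|G(U)\|\ge c\|U\|^q$ near $0$ for some $q\ge2$, and Corollary 3.2 gives 3. If $\mathcal K=\{0\}$, that corollary applies with $q=2$. The last assertion is Proposition 3.3(a). ∎

In a noncritical domain, Lemma 2.8 with $R=0$ gives $D\ge c\varepsilon$. The decay is then exponential, as for KdV [16].

### 3.3. Analysis of the reduced equation

*Proof of Theorem 1.2.* Now $\Omega=(0,L)\times B\omega$, while $\mu_m,\psi_m$ still refer to $\omega$. Steady modes occur on the curves
$$\kappa^2+\mu/B^2=1,\qquad\kappa=2\pi k/L,\tag{3.6}$$
where $k\ge1$ and $\mu$ is an eigenvalue. Away from these curves, Corollary 3.2 applies with $q=3$.

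A compact subset of $(0,\infty)^2$ meets finitely many of the curves, and two distinct curves meet in at most one point. We put all intersection points into $\mathcal E$. Fix one curve and a point on it which lies on no other. Let $E\subset L^2(\omega)$ be the real eigenspace of $\mu$, and let $E_B$ be its dilate to $B\omega$. Then $\mathcal K=(1-\cos\kappa x)E_B$.

*Step 1: expansion of $G$.* Let $\Pi$ be the orthogonal projection onto $E_B$. With Dirichlet conditions on $B\omega$, set
$$T_1=(\Delta_y+1-\kappa^2)^{-1}(1-\Pi),\qquad T_2=(\Delta_y+1-4\kappa^2)^{-1}.$$
The first inverse is taken on $E_B^\perp$. The second exists because our point lies on no curve of index $2k$.

For $U=(1-\cos\kappa x)\psi$ with $\psi\in E_B$, we have $UU_x=\kappa\psi^2(\sin\kappa x-\frac12\sin2\kappa x)$. The quadratic part of $R(U)$ is therefore
$$R_2=-(1-\cos\kappa x)\,T_1(\psi^2)+\tfrac14(1-\cos2\kappa x)\,T_2(\psi^2).$$
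The coefficient of $\cos\kappa x$ in $UR_2$ is $2\psi T_1(\psi^2)-\frac18\psi T_2(\psi^2)$. Hence
$$G(U)=\kappa\sin(\kappa x)\,\Pi\Big[\psi^2-2\psi T_1(\psi^2)+\tfrac18\psi T_2(\psi^2)\Big]+O(\|U\|^4).$$

Write $\psi(y)=B^{-2}\chi(y/B)$ with $\chi\in E$, and parametrize the curve by $\xi=4\mu-3B^2\in(-\infty,\mu)$. With gradients and norms $|\cdot|$ taken in $E$,
$$G(U)=\kappa B^{-4}\sin(\kappa x)\,\big[\nabla\mathcal C(\chi)+\nabla\mathcal Q_\xi(\chi)\big](y/B)+O(|\chi|^4),\tag{3.7}$$
where, with $(\chi^2)_m=\int_\omega\chi^2\psi_m$,
$$\mathcal C(\chi)=\frac13\int_\omega\chi^3,\qquad
\mathcal Q_\xi(\chi)=\frac1{32}\sum_m\frac{(\chi^2)_m^2}{\xi-\mu_m}-\frac12\sum_{\mu_m\ne\mu}\frac{(\chi^2)_m^2}{\mu-\mu_m}.\tag{3.8}$$
The coefficients of the quartic form $\mathcal Q_\xi$ are meromorphic in $\xi$. Away from the poles,
$$\partial_\xi\mathcal Q_\xi(\chi)<0\qquad\text{for }\chi\ne0.\tag{3.9}$$

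Call a value $\xi$ which is not a pole *bad* if
$$\liminf_{\chi\to0}|\chi|^{-3}\,|\nabla\mathcal C(\chi)+\nabla\mathcal Q_\xi(\chi)|=0.$$
If $\xi$ is not bad, then (3.7) and Corollary 3.2 give $(\mathcal D_3)$. It remains to show that each compact subinterval of $(-\infty,\mu)$ contains finitely many bad values. We then add the corresponding points to $\mathcal E$.

*Step 2: the bad values.* When $\dim E=1$, this follows at once from (3.9). In general, we use three facts of real geometry. Let $\mathcal Z=\{e\in E\setminus\{0\}:\nabla\mathcal C(e)=0\}$, and note that $\mathcal C=0$ on $\mathcal Z$ by homogeneity.

- *Łojasiewicz's gradient inequality* [12]. Near each $e\in\mathcal Z$, one has $|\mathcal C|\le C|\nabla\mathcal C|^\gamma$ for some $\gamma>1$.
- *Thom stratification* [11]. For any finite $p$, the set $\mathcal Z$ is a finite union of $C^p$ submanifolds $\Sigma$ with the following property. If $e_j\to e\in\Sigma$ and $\nabla\mathcal C(e_j)\ne0$, then every limit of $\nabla\mathcal C(e_j)/|\nabla\mathcal C(e_j)|$ is orthogonal to $T_e\Sigma$. We take $p>\dim E$.
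- *O-minimality* [8]. A subset of $\mathbb R$ defined by a first-order formula in polynomials and restricted analytic functions is a finite union of points and intervals.

Let $\xi$ be bad. There are $s_j\to0^+$ and unit vectors $e_j\to e$ such that
$$s_j^{-1}\nabla\mathcal C(e_j)\to-\nabla\mathcal Q_\xi(e).$$
Thus $e$ lies in one of the manifolds $\Sigma$. The gradient inequality gives $\mathcal C(e_j)=o(s_j)$. By Euler's identity,
$$4\mathcal Q_\xi(e)=-\lim_j 3\,\mathcal C(e_j)/s_j=0.$$
Moreover, $\nabla\mathcal Q_\xi(e)$ is orthogonal to $T_e\Sigma$. This is trivial if it vanishes, and follows from the stratification property otherwise.

By (3.9), the set $\{(e',\xi'):e'\in\Sigma,\ \mathcal Q_{\xi'}(e')=0\}$ is a $C^p$ manifold. We have just shown that $(e,\xi)$ is a critical point of the function $\xi'$ on this manifold. By Sard's theorem, the bad values have measure zero. By o-minimality, there are finitely many of them in each compact subinterval. ∎

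*Proof of Theorem 1.3.* Here $\omega=(0,\pi)$, $\mu=n^2$ and $E=\mathbb R\sin ny$.

If $n$ is odd, then $\int_0^\pi\sin^3ny\,dy\ne0$. Thus (3.7) gives $\|G(U)\|\ge c\|U\|^2$, and the first statement follows from Corollary 3.2 and Theorem 1.1. For $B\le2$ only $n=1$ can occur, and the curves $\Gamma_{k,1}$ are disjoint.

If $n$ is even, then $\mathcal C=0$ and $G(U)=O(\|U\|^3)$. The second statement follows from Theorem 1.2 and Proposition 3.3(b). For its last sentence, note that $k^2+kl+l^2=3$ forces $k=l=1$. Every other critical curve therefore meets $\Gamma_{1,2}$ in at most one point, and the family of critical curves is locally finite.

For the third statement, take $k=1$ and $n=2$. The integral $\int_0^\pi\sin^22y\,\sin my\,dy$ vanishes for even $m$ and equals $16/(m(16-m^2))$ for odd $m$. So $\mathcal Q_\xi(\sin2y)$ is a positive multiple of
$$\sum_{m\text{ odd}}\frac1{m^2(16-m^2)^2}\Big(\frac1{\xi-m^2}+\frac{16}{m^2-4}\Big).$$
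This sum tends to $+\infty$ as $\xi\downarrow1$. At $\xi=13/10$, its first term is $-2/225$, and the other terms add up to less than
$$\frac{16}{441\cdot5}+\frac{16}{2025\cdot21}+\frac{16}{33^2\cdot45}\sum_{m\ge7}\frac1{m^2}<\frac1{125}<\frac2{225}.$$
Hence it vanishes at some $\xi\in(1,13/10)$, that is, for some $B^2\in(4.9,5)$.

At this point the critical condition with $m=1$ reads
$$k^2+kl+l^2=\frac{3(B^2-1)}{B^2-4}\in(12,13),$$
which is impossible. It is also impossible for $m\ge3$, and $m=2$ forces $k=l=1$. Thus $M=\mathcal K$ is one-dimensional.

The reflection $y\mapsto\pi B-y$ commutes with the construction of Section 3.1 and acts as $-1$ on $\mathcal K$ and $\mathcal K'$. Hence $G$ is odd. Its cubic part vanishes, so $G(U)=O(\|U\|^5)$. Proposition 3.3(b) gives $(\mathcal S_5)$. ∎

## 4. Conclusion and future work

We have shown that oscillating modes never prevent the local asymptotic stability of (1.1). The only possible obstruction is a sequence of nonzero steady states tending to the origin. For every cross-section, this obstruction is absent outside a discrete set of sizes, and small solutions then decay at least as fast as $t^{-1/4}$.

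It remains open whether the origin is an isolated steady state at every exceptional size. For rectangles, these sizes are the intersections of two curves $\Gamma_{k,n}$ and the zeros of $\mathcal Q_\xi$ on the curves with $n$ even. It also remains to find the optimal rate when oscillating modes coexist with a steady mode on which the quadratic part of $G$ vanishes.

## Appendix A. On the product of two undamped modes

We prove Proposition 2.4. Put
$$F=\Psi_1\Psi_2,\qquad\lambda_j=iP_j,\qquad\lambda=\lambda_1+\lambda_2\ne0,\qquad\mathcal L=-\Delta_y-1.$$
Assume, for a contradiction, that all the integrals in the proposition vanish.

### A.1. A second-order corrector

By Lemma 2.1, $F$ is a finite sum $\sum_\gamma e^{i\gamma x}F_\gamma(y)$, with $\gamma$ real and $F_\gamma\in C^\infty(\overline\omega)$. All the exponents satisfy $e^{i\gamma L}=\theta$ for a single cube root of unity $\theta$.

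Choose $m_0$ such that $\mu_m>1-\gamma^2+P/\gamma$ for all $m>m_0$ and all nonzero $\gamma$ in this sum. A tilde will denote removal of the components along $\psi_1,\dots,\psi_{m_0}$. For $\gamma\ne0$, let $W_\gamma\in C^\infty(\overline\omega)$ be the solution of
$$(\Delta_y+1-\gamma^2+P/\gamma)W_\gamma=-\widetilde F_\gamma,\qquad W_\gamma|_{\partial\omega}=0,$$
which is orthogonal to these eigenfunctions. Then $W=\sum_{\gamma\ne0}e^{i\gamma x}W_\gamma$ satisfies
$$\lambda W+W_{xxx}-\mathcal LW_x=-\widetilde F_x,\qquad W(x+L,y)=\theta W(x,y).\tag{A.1}$$
Set $\alpha=W(0,\cdot)$ and $\beta=W_x(0,\cdot)$. We claim that
$$\mathcal L^k\alpha=\mathcal L^k\beta=0\quad\text{on }\partial\omega,\qquad\text{for all }k\ge0.\tag{A.2}$$

For large $m$, put $b=\sqrt{\mu_m-1}$. The function $h=h_m(-\lambda,\cdot)$ solves
$$h'''-b^2h'-\lambda h=0,\qquad h(0)=h(L)=0.\tag{A.3}$$
The characteristic roots are $s_0=-\lambda b^{-2}+O(b^{-8})$ and $s_\pm=\pm b+O(b^{-2})$. The solution $e^{s_+x}-e^{s_0x}$ of the differential equation vanishes at $0$ but not at $L$. Hence $e_1(-\lambda,L)$ and $e_2(-\lambda,L)$ are not both zero, and $h$ spans the one-dimensional solution space of (A.3). After normalization,
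$$h=e^{s_0x}-c_-e^{s_-x}-c_+e^{s_+(x-L)},$$
with $c_-=1+O(e^{-bL/2})$ and $c_+=e^{s_0L}+O(e^{-bL/2})$. Therefore
$$\theta h'(L)-h'(0)=-(1+\theta)b+O(b^{-1}),$$
$$\theta h''(L)-h''(0)=(1-\theta)b^2+\theta\lambda L+O(b^{-1}).$$

Multiply (A.1) by $h\psi_m$ and integrate over $\Omega$. The right-hand side vanishes by assumption. Integrating the left-hand side by parts, we find that the coefficients of $\alpha$ and $\beta$ along $\psi_m$ satisfy
$$\alpha_m\big(\theta h''(L)-h''(0)\big)=\beta_m\big(\theta h'(L)-h'(0)\big).$$
Since $\theta\ne-1$ and $\lambda\ne0$, we obtain, uniformly for large $m$,
$$|\beta_m|\asymp\mu_m^{1/2}|\alpha_m|\quad\text{if }\theta\ne1,\qquad|\beta_m|\asymp\mu_m^{-1/2}|\alpha_m|\quad\text{if }\theta=1.\tag{A.4}$$

For $f\in C^\infty(\overline\omega)$, let $n(f)$ be the supremum of the integers $n\ge0$ with $\sum_m\mu_m^n|f_m|^2<\infty$. By the description of the domains of the powers of the Dirichlet Laplacian, this sum is finite if and only if $\Delta_y^kf=0$ on $\partial\omega$ for all integers $0\le k<n/2$. Thus $n(f)$ is even or infinite.

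By (A.4), $n(\alpha)$ and $n(\beta)$ either differ by one or are both infinite. They cannot differ by one, so (A.2) follows.

### A.2. The modes near the edge

Let $\Psi$ be one of the two modes, say $\Psi_j$. Write $\Psi^{(p)}=\partial_x^p\Psi(0,\cdot)$ and $A=\Psi^{(2)}$. By Lemma 2.1, $A$ is a nonzero finite combination of Dirichlet eigenfunctions. The equation for $\Psi$ gives
$$\Psi^{(p+3)}=\mathcal L\Psi^{(p+1)}-\lambda_j\Psi^{(p)}.$$
Hence $\Psi^{(0)}=\Psi^{(1)}=\Psi^{(3)}=0$ and, by induction on $k\ge1$,
$$\Psi^{(2k)}=(\mathcal L^{k-1}+\cdots)A,\qquad\Psi^{(2k+3)}=(-k\lambda_j\mathcal L^{k-1}+\cdots)A,\tag{A.5}$$
where the dots stand for lower powers of $\mathcal L$.

In the rest of the Appendix, $r$ denotes the distance to $\partial\omega$. Let $\Gamma$ be a nonempty open subset of $\partial\omega$; it is an endpoint when $\omega$ is an interval. All the functions $\mathcal L^kA$ vanish on $\partial\omega$.

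Their normal derivatives cannot all vanish on $\Gamma$. Otherwise, by a Vandermonde argument, each spectral component of $A$ would have zero Cauchy data on $\Gamma$. Its extension by zero across $\Gamma$ would solve a Helmholtz equation and would vanish by analyticity.

Let $J\ge1$ be minimal with $\partial_r\mathcal L^{J-1}A\not\equiv0$ on $\Gamma$. Shrink $\Gamma$ so that this derivative vanishes nowhere on it. In boundary normal coordinates, $\mathcal L$ is $-\partial_r^2$ plus terms of order at most one in $\partial_r$. Descending induction on $k$ therefore gives, near $\Gamma$,
$$\mathcal L^kA=(-1)^kc\,\frac{r^{2J-2k-1}}{(2J-2k-1)!}+O(r^{2J-2k}),\qquad0\le k<J,$$
where $c$ is a nowhere vanishing function on $\Gamma$.

Apply this first to $\Psi_1$, and then to $\Psi_2$ on the resulting set $\Gamma$. By (A.5), there are odd integers $N_1,N_2\ge3$ and nowhere vanishing functions $c_1,c_2$ on a common $\Gamma$ such that, for even $p$ with $2\le p<N_j$,
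$$
\begin{aligned}
\Psi_j^{(p)}&=(-1)^{p/2-1}c_j\,\frac{r^{N_j-p}}{(N_j-p)!}+O(r^{N_j-p+1}),\\
\Psi_j^{(p+3)}&=-\frac p2\,\lambda_j\Psi_j^{(p)}+O(r^{N_j-p+1}).
\end{aligned}\tag{A.6}
$$
For even $p>N_j$, both functions are $O(r)$.

Fix $y_0\in\Gamma$, and put
$$N=N_1+N_2,\qquad f_{k,n}=\mathcal L^k\partial_x^nF(0,y_0),\qquad c_0=(-1)^{N/2}c_1(y_0)c_2(y_0)\ne0 .$$
If a smooth function equals $c\,r^{2k}/(2k)!+O(r^{2k+1})$ near $\Gamma$, then its image under $\mathcal L^k$ equals $(-1)^kc$ on $\Gamma$. Leibniz's formula and (A.6) thus give
$$f_{k,n}=0\quad\text{if $n$ is even and }2k+n<N,\ \text{ or if $n$ is odd and }2k+n<N+3.\tag{A.7}$$
Also $f_{k,1}=0$ for all $k$.

Let $\mathcal I$ be the nonempty set of pairs of even integers $(p,p')$ with $2\le p<N_1$ and $2\le p'<N_2$. For such a pair, set $d_{pp'}=\binom{N-p-p'}{N_1-p}>0$. When $2k+n=N$, the same computation gives
$$
\begin{aligned}
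f_{k,n}&=c_0\sum d_{pp'}\binom np,\\
f_{k,n+3}&=-\frac{c_0}2\sum d_{pp'}\Big[\lambda_1\,p\binom{n+3}{p+3}+\lambda_2\,p'\binom{n+3}{p'+3}\Big],
\end{aligned}\tag{A.8}
$$
where both sums run over the pairs in $\mathcal I$ with $p+p'=n$.

### A.3. The compatibility conditions are inconsistent

Put $w_{k,n}=\mathcal L^k\partial_x^nW(0,y_0)$. The Dirichlet condition and (A.2) give
$$w_{0,n}=w_{k,0}=w_{k,1}=0\qquad\text{for all }k,n\ge0.\tag{A.9}$$
Since $\mathcal L^k\psi_m(y_0)=0$, replacing $F$ by $\widetilde F$ does not change the numbers $f_{k,n}$. Hence (A.1) gives
$$w_{k+1,n}=w_{k,n+2}+\lambda w_{k,n-1}+f_{k,n},\qquad k\ge0,\ n\ge1.\tag{A.10}$$

By induction on $k$, using (A.7) and (A.9), we have $w_{k,n}=0$ if $n$ is even and $2k+n<N+2$, or if $n$ is odd and $2k+n<N+5$. Taking $n=N-2k$ in (A.10), we then get
$$w_{k,N+2-2k}=\sum_{0\le j<k}f_{j,N-2j},\qquad0\le k\le N/2.\tag{A.11}$$

Now take $n=N+3-2k$ in (A.10), and sum over $0\le k\le N/2+1$. The terms $w_{k+1,n}-w_{k,n+2}$ telescope to $w_{N/2+2,1}-w_{0,N+5}=0$. Using $w_{N/2+1,0}=0$ and (A.11), we obtain
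$$0=\sum_{\substack{k,n\ge0\\2k+n=N}}\Big(\frac{\lambda n}2f_{k,n}+f_{k,n+3}\Big).$$
Insert (A.8) and divide by $-ic_0/2$. With $n=p+p'$, the result is
$$0=\sum_{(p,p')\in\mathcal I}d_{pp'}\left\{P_1\Big[p\binom{n+3}{p+3}-n\binom np\Big]+P_2\Big[p'\binom{n+3}{p'+3}-n\binom n{p'}\Big]\right\}.\tag{A.12}$$

For $1\le p<n$,
$$\frac{p\binom{n+3}{p+3}}{n\binom np}=\frac{\phi(p)}{\phi(n)},\qquad\text{where }\phi(t)=\frac t{(t+1)(t+2)(t+3)}.$$
This ratio exceeds $1$, because $\phi(t+1)/\phi(t)=(t+1)^2/(t(t+4))<1$ for $t\ge1$. Every square bracket in (A.12) is therefore positive. Since $P_1,P_2\ge0$ are not both zero, (A.12) is impossible. This proves Proposition 2.4. ∎

## References

[1] R. de A. Capistrano-Filho and A. Nascimento, *Long-time dynamics of the Zakharov–Kuznetsov equation*, arXiv:2511.17830.

[2] M. Chen and L. Rosier, *Exact controllability of the linear Zakharov–Kuznetsov equation*, arXiv:1912.03066.

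[3] J. Chu, J.-M. Coron and P. Shang, *Asymptotic stability of a nonlinear Korteweg–de Vries equation with critical lengths*, J. Differential Equations 259 (2015).

[4] J.-M. Coron and E. Crépeau, *Exact boundary controllability of a nonlinear KdV equation with critical lengths*, J. Eur. Math. Soc. 6 (2004).

[5] J.-M. Coron, A. Koenig and H.-M. Nguyen, *On the small-time local controllability of a KdV system for critical lengths*, J. Eur. Math. Soc. 26 (2024).

[6] G. G. Doronin and N. A. Larkin, *Stabilization of regular solutions for the Zakharov–Kuznetsov equation posed on bounded rectangles and on a strip*, Proc. Edinb. Math. Soc. 58 (2015); arXiv:1209.5767.

[7] G. G. Doronin and N. A. Larkin, *Exponential decay for the linear Zakharov–Kuznetsov equation without critical domains restrictions*, arXiv:1305.6236.

[8] L. van den Dries and C. Miller, *Geometric categories and o-minimal structures*, Duke Math. J. 84 (1996).

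[9] A. V. Faminskii, *Initial-boundary value problems in a rectangle for two-dimensional Zakharov–Kuznetsov equation*, arXiv:1706.01253.

[10] N. A. Larkin, *Global regular solutions for the 3D Zakharov–Kuznetsov equation posed on a bounded domain*, arXiv:1411.7307.

[11] T. L. Loi, *Verdier and strict Thom stratifications in o-minimal structures*, Illinois J. Math. 42 (1998).

[12] S. Łojasiewicz, *Ensembles semi-analytiques*, IHES lecture notes, 1965.

[13] P. Martin, I. Rivas, L. Rosier and P. Rouchon, *Exact controllability of a linear Korteweg–de Vries equation by the flatness approach*, SIAM J. Control Optim. 57 (2019).

[14] H.-M. Nguyen, *Decay for the nonlinear KdV equations at critical lengths*, J. Differential Equations 295 (2021); arXiv:2012.08792.

[15] J. Niu and S. Xiang, *Stability of a Korteweg–de Vries equation close to critical lengths*, arXiv:2603.27605.

[16] G. Perla Menzala, C. F. Vasconcellos and E. Zuazua, *Stabilization of the Korteweg–de Vries equation with localized damping*, Quart. Appl. Math. 60 (2002).

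[17] L. Rosier, *Exact boundary controllability for the Korteweg–de Vries equation on a bounded domain*, ESAIM Control Optim. Calc. Var. 2 (1997).

[18] J.-C. Saut, R. Temam and C. Wang, *An initial and boundary-value problem for the Zakharov–Kuznetsov equation in a bounded domain*, J. Math. Phys. 53 (2012).

[19] S. Tang, J. Chu, P. Shang and J.-M. Coron, *Asymptotic stability of a Korteweg–de Vries equation with a two-dimensional center manifold*, Adv. Nonlinear Anal. 7 (2018).

[20] V. E. Zakharov and E. A. Kuznetsov, *On three-dimensional solitons*, Sov. Phys. JETP 39 (1974).
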